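\documentclass[pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal mode truncation for quantum signalling in cavity QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many field modes are needed to describe the communication between two suddenly switched two-level atoms in a one-dimensional cavity. Perturbative numerical work found that the superluminal signals of a truncated model fade as a power of the cutoff. Here we prove the sharp scaling laws, at arbitrary coupling strength. Keeping the lowest $N$ modes gives an error of exact order $N^{-2}$. This is not the best use of $N$ modes: an explicit sparse selection of cavity modes with rescaled couplings has error $O(N^{-5/2})$, and no stationary Gaussian model with $N$ modes, damped or undamped, has a faster rate. Accuracy $\eps$ therefore costs $\Theta(\eps^{-2/5})$ modes and a UV cutoff $\Theta(\eps^{-1/2})$, and one model attains both. Causality is much cheaper than accuracy: at a given accuracy, the superluminal signal can be made exponentially small in $N$, up to and including the light cone.
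\end{abstract}

\maketitle

\section{Introduction}

Most calculations in cavity QED replace the field by finitely many modes. For slow processes a single mode is often enough. On the time scale on which light crosses the cavity this is no longer so, because a finite set of standing waves cannot form a sharp wave front.

The effect is seen most clearly in Fermi's two-atom problem \cite{Fermi}. If all modes are kept, pointlike atoms cannot signal outside the light cone \cite{Cliche}. Single-mode models allow such signals \cite{Benincasa}, and the failure becomes severe at strong coupling \cite{Sanchez}. For harmonic oscillator detectors, causality was seen numerically to return as modes are added \cite{Brown}. For two-level atoms, Jonsson, Mart\'in-Mart\'inez and Kempf \cite{JMK} evaluated the leading perturbative signalling terms with the lowest $N$ modes. They observed that the acausal error decays as a power of $N$, and concluded that causality demands a UV cutoff that grows at least polynomially with the accuracy. The perturbative analysis was later extended to free space and to smeared detectors \cite{Martin,deRamon}.

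Related questions have been studied for open quantum systems. Trivedi, Malz and Cirac \cite{Trivedi} proved polynomial upper bounds for discrete-mode approximations, with constants that grow exponentially in time. The bounds of \cite{Mascherpa,LiuLu} control the error by the time integral of the absolute change of the correlation function. For a truncated cavity this integral, taken over a round trip, is at least of order $1/N$, the amplitude of the first omitted harmonics. For piecewise analytic spectral densities, polylogarithmically many damped modes suffice \cite{Huang}, and a polylogarithmic lower bound has been obtained by a rank argument \cite{Trowbridge}. Those results do not cover a cavity, whose slowly decaying couplings build up a sharp, delayed front.

This leaves open the exponent of the power law beyond perturbation theory, and whether that exponent belongs to the physical system or only to one way of truncating it. We answer both questions in the setting of \cite{JMK}, for arbitrary couplings and energy gaps.

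First, we show that for the usual truncation both the error and the superluminal signal are of exact order $N^{-2}$.

Second, and this is the main result, we show that the smallest error possible with $N$ modes is of order $N^{-5/2}$. It is reached by keeping all low modes together with a thin, explicitly given set of high modes. The matching lower bound holds for arbitrary frequencies, couplings, temperatures and damping rates. The idea that scattered harmonics can beat consecutive ones comes from approximation theory. It is due to Ismagilov \cite{Ismagilov}, and Maiorov \cite{Maiorov} obtained a gain of $N^{-1/2}$ using Gauss sums (see \cite{Temlyakov} for the history). What we add is a construction with the nonnegative weights that a Hamiltonian requires, and the transfer of both bounds to the non-perturbative quantum channel.

Third, we separate causality from accuracy. We prove that accuracy forces a polynomially growing cutoff in every model. In contrast, suitable couplings make the required cutoff grow only logarithmically with the inverse of the tolerated superluminal signal.

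\section{Setting}\label{sec:setting}

Alice and Bob hold two-level atoms at $0<x_A<x_B<L$ in a Dirichlet cavity that contains a massless scalar field in its vacuum. We set $\hbar=c=1$. With the field in the interaction picture, the Unruh--DeWitt Hamiltonian is
\begin{equation}
H(t)=\sum_{D=A,B}\Big[\frac{\Omega_D}{2}\sigma^z_D+\lambda_D\chi_D(t)\,\sigma^x_D\,\phi_D(t)\Big],\qquad
\phi_D(t)=\sum_{j\ge1}g_{Dj}\big(a_je^{-\ii\omega_jt}+a_j^\dagger e^{\ii\omega_jt}\big),
\end{equation}
where $\omega_j=\pi j/L$ and $g_{Dj}=\sin(\omega_jx_D)/\sqrt{\pi j}$. The switching is sudden: $\chi_D$ is the indicator function of an interval $I_D\subset[0,T]$, possibly empty, which we call a window. Tracing out the field at time $T$ gives a channel $\Xi$ on the two atoms. The channel from Alice to Bob in \cite{JMK} is obtained by taking equal windows, preparing Bob in $\ket g$ and discarding Alice's output.

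The direct signal arrives after a time $d=x_B-x_A$, and the first reflection after $d_1=\min(x_A+x_B,\,2L-x_A-x_B)>d$. We fix the geometry, the couplings $\lambda_D>0$, the gaps $\Omega_D\ge0$ and a time $T>d$. Constants in $O(\cdot)$, and the meaning of ``large'' or ``small'', may depend on these parameters but never on the approximating model.

We will need the response function $R(u)=\ii[\phi_B(u),\phi_A(0)]$. Let $\alpha=\pi x_A/L$, $\beta=\pi x_B/L$, $\gamma_\pm=\beta\pm\alpha$ and
\begin{equation}
s_j=\sin j\alpha\,\sin j\beta=\tfrac12(\cos j\gamma_--\cos j\gamma_+).
\end{equation}
Then $R$ is an odd function, given by four sawtooth series:
\begin{equation}\label{Rseries}
R(u)=\sum_{j\ge1}\frac{2s_j}{\pi j}\sin\omega_ju
=\sum_{j\ge1}\frac1{2\pi j}\sum_{\pm}\big[\sin(\omega_ju\pm j\gamma_-)-\sin(\omega_ju\pm j\gamma_+)\big].
\end{equation}
Summing them gives
\begin{equation}\label{step}
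R(u)=0\quad(|u|<d),\qquad R(u)=\tfrac12\quad(d<u<d_1).
\end{equation}

By a \emph{model} we mean a replacement of $\phi_A,\phi_B$ by stationary, zero-mean Gaussian bosonic fields with
\begin{equation}
W_{DD'}(u)=\langle\phi_D(u)\phi_{D'}(0)\rangle=\int_{\mathbb R}e^{-\ii\omega u}\,\dd\mu_{DD'}(\omega),
\end{equation}
where $\mu$ is a finite, positive semidefinite, matrix-valued measure. We say that the model has \emph{$N$ modes} if its response function has the form
\begin{equation}\label{Nmode}
\tilde R(u)=\mathbf b^{\mathsf T}e^{u\mathsf A}\mathbf a\quad(u>0),\qquad \mathsf A\text{ a }2N\times2N\text{ matrix}.
\end{equation}
This covers any linear network of $N$ oscillators in a stationary Gaussian state. It includes Lindblad-damped modes, which act on the atoms like a Gaussian field with the same correlations \cite{Tamascelli}. Where we compare a model with the cavity, a tilde marks the model's quantities.

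The \emph{error} of a model is
\begin{equation}
\eps=\sup_{I_A,I_B}\|\tilde\Xi-\Xi\|_\diamond .
\end{equation}
It bounds the error in the expectation value of every atomic observable of norm one, for every input state. The \emph{superluminal signal} $\eta$ of a model is the largest trace distance $\frac12\|\rho_B-\rho_B'\|_1$ between Bob's outputs for two product inputs that differ only in Alice's state. Here the windows must obey $|t-t'|\le d$ for all $t\in I_A$, $t'\in I_B$.

If the response function vanishes for $|u|<d$, the two interaction terms commute for such windows. The evolution then factorizes into commuting unitaries for Alice and for Bob, and $\eta=0$. This is the case for the cavity itself \cite{Cliche}, so every model has $\eta\le\eps$.

Two properties of the channel underlie our results. The first is that the error is controlled by the \emph{twice integrated} correlation function
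\begin{equation}
G_{DD'}(u)=\int_0^u(u-v)\,W_{DD'}(v)\,\dd v\qquad(u\ge0).
\end{equation}
For undamped modes in the vacuum with real couplings we have $G_{DD'}(u)=F_{DD'}(u)-\ii uJ_{DD'}$, where
\begin{equation}
F_{DD'}(u)=\sum_jg_{Dj}g_{D'j}\frac{1-e^{-\ii\omega_ju}}{\omega_j^2},\qquad
J_{DD'}=\sum_j\frac{g_{Dj}g_{D'j}}{\omega_j}.
\end{equation}
The constant $J_{AB}$ describes the static interaction of the atoms, while $J_{AA}$ and $J_{BB}$ only shift the total energy. In Appendix~\ref{app:integral} we prove that any two fields of this type, whose $F$ and $J$ differ by $\Delta F$ and $\Delta J$, satisfy
\begin{equation}\label{stab}
\|\tilde\Xi-\Xi\|_\diamond\le2\Gamma^2\Big(\max_{D,D'}\sup_{0\le u\le T}|\Delta F_{DD'}(u)|+T|\Delta J_{AB}|\Big),
\qquad \Gamma=\sum_D\lambda_D(2+\Omega_DT).
\end{equation}
This holds for all windows and at every coupling strength.

The second property is that short pulses probe any accurate model perturbatively, even if the coupling is strong. Suppose that the windows do not overlap and have length at most $\tau$, with $\tau$ small. Let $\Xi^{(k)}$ be the term of order $k$ in the couplings. In Appendix~\ref{app:pulses} we prove
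\begin{equation}\label{pulse}
\|\Xi-\Xi^{(0)}-\Xi^{(2)}\|_\diamond=O\big(\tau^4\ln^2(L/\tau)\big)
\end{equation}
for the cavity, for its truncations to the lowest modes, and uniformly for all models with $\eps\le(\tau/L)^2$.

We will apply \eqref{pulse} to a pulsed version of the $\ket\pm$ protocol of \cite{JMK}. Alice prepares $\ket\pm=(\ket g\pm\ket e)/\sqrt2$ and couples during $[0,\tau]$. Bob starts in $\ket g$ and couples during $[t,t+\tau]$, with $t\ge\tau$. He measures the observable that equals $\sigma_B^y(t)$ in the interaction picture of the atoms. Let $Y(t)$ be half the difference of his expectation values for Alice's two inputs.

Up to second order, only the term proportional to $\lambda_A\lambda_B$ contributes to $Y$. It is $-\iint[H_A(t_2),[H_B(t_1),\sigma^y_B(t)]]\,\dd t_1\dd t_2$, where $H_D$ are the interaction terms. Using $\bra\pm\sigma^x(v)\ket\pm=\pm\cos\Omega v$ and $\bra g[\sigma^x(t+v),\sigma^y(t)]\ket g=-2\ii\cos\Omega v$, we find
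\begin{equation}\label{Y}
Y^{(2)}(t)=-2\lambda_A\lambda_B\int_0^\tau\!\dd v\int_0^\tau\!\dd v'\,\cos(\Omega_Bv)\cos(\Omega_Av')\,R(t+v-v').
\end{equation}

\section{Study of the truncated channel}

We now compare three ways of keeping finitely many of the cavity's own modes.

\subsection{The lowest $N$ modes give an error of order $N^{-2}$}\label{sec:hard}

For the truncation to $j\le N$ we find
\begin{equation}\label{hard}
\frac{\lambda_A\lambda_B}{25\,\omega_N^2}\le\eta\le\eps\le\frac{2\Gamma^2}{\omega_N^2}\Big(\frac1\pi+\frac Td\Big).
\end{equation}
The upper bound holds for every $N$, and the lower bound for all large $N$.

For the upper bound, note that $|\Delta F_{DD'}|\le2L^2\pi^{-3}\sum_{j>N}j^{-3}\le1/(\pi\omega_N^2)$. A sum of $\cos j\gamma_\pm$ over consecutive $j$ has modulus at most $1/\sin(\gamma_\pm/2)\le L/d$, so the same bound holds for sums of $s_j$. Summation by parts gives
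\begin{equation}
|\Delta J_{AB}|=\frac L{\pi^2}\Big|\sum_{j>N}\frac{s_j}{j^2}\Big|\le\frac1{d\,\omega_N^2},
\end{equation}
and \eqref{stab} yields the claim.

For the lower bound, we use the pulsed protocol with $\tau=1/(2\omega_N)$ and $t=d-\tau$. These windows are spacelike, and \eqref{Y} involves only $d-1/\omega_N\le u\le d$. Near $u=d$, three of the four series in \eqref{Rseries} converge uniformly, and at $u=d$ they add up to $1/4$. Hence, uniformly on this range,
\begin{equation}
\tilde R(u)=\frac14+\sum_{j\le N}\frac{\sin\omega_j(u-d)}{2\pi j}+o(1)\ge\frac14-\frac1{2\pi}-o(1).
\end{equation}
Equations \eqref{pulse} and \eqref{Y} now give $\eta\ge|\tilde Y(t)|\ge(\frac18-\frac1{4\pi}-o(1))\lambda_A\lambda_B/\omega_N^2$. Since $\frac18-\frac1{4\pi}>\frac1{25}$, this proves \eqref{hard}.

\subsection{A sparse set of modes gives an error of order $N^{-5/2}$}\label{sec:sparse}

The omitted part of $F$ is as large as $N^{-2}$ only near the few instants at which the omitted modes are in phase. Its root mean square over a round trip is $O(N^{-5/2})$. This suggests representing each group of high modes by a few strongly coupled members, chosen so irregularly that the errors never add in phase.

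We therefore replace $g_{Dj}$ by $\sqrt{w_j}\,g_{Dj}$ with weights $w_j\ge0$. Fix an integer $K\ge2$, let $r$ be the least integer with $2^r\ge K^{1/4}$, and put $Q=2^rK$. Writing $\|y\|$ for the distance from $y$ to the nearest integer, we set
\begin{equation}\label{weights}
w_j=\begin{cases}
1,& j<2K,\\
3^k\max\big(0,\,1-3^k\|j\ln j\|\big),& 2^kK\le j<2^{k+1}K,\quad1\le k<r,\\
0,& j\ge Q.
\end{cases}
\end{equation}
In the $k$th octave, a mode survives only if $j\ln j$ lies within $3^{-k}$ of an integer. We then add one mode $j_*\ge Q$, specified below, that restores the static interaction. The resulting model has
\begin{equation}\label{sparse}
N\le10K+O(K^{5/6}),\qquad j_{\max}\le2K^{5/4}+O(1),\qquad \eps\le600\,\Gamma^2L^2K^{-5/2}.
\end{equation}
In particular $\eps=O(N^{-5/2})$ and $\eps=O(\omega_{j_{\max}}^{-2})$, and the same bounds hold for $\eta$. The weights do not depend on the couplings, the gaps or the windows.

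To prove \eqref{sparse} we use the estimate
\begin{equation}\label{expsum}
\sup_{\theta\in\mathbb R}\Big|\sum_{j\ge1}\frac{w_j-1}{j^p}\,e^{\ii j\theta}\Big|\le400\,Q^{3-p}K^{-5/2}\qquad(p=2,3)
\end{equation}
for the weights \eqref{weights}. It is derived in Appendix~\ref{app:sums}, together with the bound on $N$. The product $\sin\omega_jx_D\sin\omega_jx_{D'}$ is a sum of four terms $\pm\frac14e^{\ii j\theta}$. So, before the last mode is added,
\begin{equation}\label{before}
|\Delta F_{DD'}(u)|\le\frac{800L^2}{\pi^3}K^{-5/2},\qquad
|\Delta J_{AB}|\le\frac{400L}{\pi^2}\,Q\,K^{-5/2},
\end{equation}
where $\Delta J_{AB}=\tilde J_{AB}-J_{AB}$.

The second bound is too weak, and the last mode repairs this. We first show that a mode of either sign is available. Over any $n$ consecutive integers, the average of $s_j$ is $O(1/n)$. The average of
\begin{equation}
s_j^2=\tfrac14\big(1-\cos2j\alpha-\cos2j\beta+\tfrac12\cos2j\gamma_-+\tfrac12\cos2j\gamma_+\big)
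\end{equation}
is at least $\frac14-O(1/n)$, because $0<\alpha,\beta,\gamma_-<\pi$ and the last cosine either averages out or equals one. Since $\max(\pm s_j,0)\ge(s_j^2\pm s_j)/2$, there is an $n_0$, depending only on the positions, such that any $n_0$ consecutive integers contain one $j$ with $s_j\ge\frac1{10}$ and one with $s_j\le-\frac1{10}$.

Choose $j_*\in[Q,Q+n_0)$ with $|s_{j_*}|\ge\frac1{10}$ and $s_{j_*}\Delta J_{AB}\le0$, and set
\begin{equation}
w_{j_*}=-\frac{\pi^2j_*^2\,\Delta J_{AB}}{L\,s_{j_*}}\ge0 .
\end{equation}
This makes $J_{AB}$ exact. By \eqref{before}, it changes each $F_{DD'}$ by at most $2w_{j_*}L^2/(\pi j_*)^3\le8000L^2\pi^{-3}K^{-5/2}$. The total deviation of $F$ is thus below $300L^2K^{-5/2}$ at all times, and \eqref{stab} gives \eqref{sparse}.

\subsection{Superluminal signals can be made exponentially small}\label{sec:exp}

In the two models above, the bound on $\eta$ was inherited from the bound on $\eps$. A different choice of couplings makes $\eta$ far smaller. There is a constant $c_0>0$ such that, for all integers $1\le n\le c_0N$, the lowest $N$ modes can be coupled so that
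\begin{equation}\label{expo}
\eta=O\Big(\frac{e^{-2n}}N\Big),\qquad \eps=O\Big(\frac{n^2}{N^2}+\frac{e^{-2n}}N\Big).
\end{equation}
For example, $n=\lceil\sqrt N\rceil$ gives $\eps=O(1/N)$ and $\eta=O(e^{-2\sqrt N})$. Any targets $\eta\le\eps\le\frac12$ can be met with $N=O(\eps^{-1/2}\ln(1/\eta))$ modes.

The construction starts from the known fact that two detectors with compact, spacelike separated smearings cannot signal \cite{Benincasa,Martin}. We smear each atom \emph{away} from the other one, using a standard spline profile with vanishing moments. Let $b$ be the $n$-fold convolution of the uniform probability density on $[0,2e/\omega_N]$, and let $\psi=3b-3b*b+b*b*b$. This profile is supported in $[0,\delta]$ with $\delta=6en/\omega_N$. We choose $c_0$ so that $\delta<\min(x_A,L-x_B)$, and define
\begin{equation}
\tilde g_{Aj}=\int\dd y\,\psi(y)\frac{\sin\omega_j(x_A-y)}{\sqrt{\pi j}},\qquad
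\tilde g_{Bj}=\int\dd y\,\psi(y)\frac{\sin\omega_j(x_B+y)}{\sqrt{\pi j}}.
\end{equation}
The Fourier transform of the profile is $\hat\psi=1-(1-\hat b)^3$. We have $|\hat b|\le1$, $|1-\hat b(\omega)|\le\omega\delta/6$ and $|\hat b(\omega_j)|\le(N/(ej))^n$. Therefore
\begin{equation}\label{psi}
|1-\hat\psi(\omega)|\le\min\{8,(\omega\delta/6)^3\},\qquad |\hat\psi(\omega_j)|\le7e^{-n}\quad(j\ge N).
\end{equation}

Consider first the smeared model with all modes. Every pair of points in the two profiles is at least $d$ apart, so by \eqref{step} this model has $\eta=0$. Its static interaction is exact. Indeed, for atoms at $x<x'$ one has $J_{AB}=x(L-x')/(2L)$, which is affine in each position, and $\psi$ has unit mass and zero first moment. The first bound in \eqref{psi} gives
\begin{equation}
|\Delta F_{DD'}|=O\Big(L^2\sum_jj^{-3}\min\{1,(j\delta/L)^3\}\Big)=O(\delta^2).
\end{equation}
By \eqref{stab}, this model is within $O(n^2/N^2)$ of the cavity.

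Now discard the modes $j>N$. By the second bound in \eqref{psi}, this changes $F$ by $O(e^{-2n}/N^2)$ and $J_{AB}$ by $O(e^{-2n}/N)$. The truncated model is thus within $O(e^{-2n}/N)$ of an exactly causal one, which proves \eqref{expo}.

\section{The channel for arbitrary models of the field}

One might hope to improve on \eqref{sparse} by shifting the frequencies, adding damping or fitting the couplings to the given atoms. In this section we show that none of this can improve either exponent.

\subsection{No model with $N$ modes beats $N^{-5/2}$}\label{sec:lower}

Let $\ell=\min(d,\,d_1-d,\,T-d)$. For all large $N$, \emph{every} model with $N$ modes satisfies
\begin{equation}\label{lower}
\eps\ge\frac{\lambda_A\lambda_B\,\ell^2}{400\,N^{5/2}} .
\end{equation}

The proof uses the standard fact that a matrix of low rank cannot be entrywise close to the identity (see, e.g., \cite{Alon}). If $B$ is an $n\times n$ matrix of rank at most $n/2$, then $B-\kappa\openone$ acts as $-\kappa$ on a subspace of dimension at least $n/2$. Its squared Frobenius norm is then at least $|\kappa|^2n/2$, so
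\begin{equation}\label{rank}
\max_{k,l}|B_{kl}-\kappa\,\delta_{kl}|\ge\frac{|\kappa|}{\sqrt{2n}} .
\end{equation}

Set $n=4N$ and $\tau=\ell/(2n)$. We may assume $\eps\le(\tau/L)^2$, since otherwise \eqref{lower} holds for large $N$. We scan Bob's pulse across the front, at the times
\begin{equation}
t_k=d+(2k+1)\tau,\qquad -n\le k\le n-1 .
\end{equation}
These obey $t_k\ge\tau$ and $t_k+\tau\le\min(d_1,T)$. By \eqref{step} and \eqref{Y}, the cavity has $Y^{(2)}(t_k)=0$ for $k<0$ and $Y^{(2)}(t_k)=\kappa$ for $k\ge0$, where
\begin{equation}
\kappa=-\prod_D\lambda_D\int_0^\tau\cos(\Omega_Dv)\,\dd v=-\lambda_A\lambda_B\tau^2\,(1+o(1)).
\end{equation}
The $n\times n$ matrix with entries $Y^{(2)}(t_{k-l})-Y^{(2)}(t_{k-l-1})$, for $1\le k,l\le n$, is therefore exactly $\kappa\openone$.

In the model, \eqref{Nmode} and \eqref{Y} give $\tilde Y^{(2)}(t)=\mathbf b_1^{\mathsf T}e^{t\mathsf A}\mathbf a_1$ for $t\ge\tau$, with fixed vectors $\mathbf a_1,\mathbf b_1$. The corresponding matrix has entries of the form $(\mathbf b_2^{\mathsf T}e^{2k\tau\mathsf A})(e^{-2l\tau\mathsf A}\mathbf a_1)$, so its rank is at most $2N=n/2$.

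By \eqref{pulse}, the entries of the two matrices differ by at most $2\eps+O(N^{-4}\ln^2N)$. Hence \eqref{rank} gives
\begin{equation}
2\eps+O(N^{-4}\ln^2N)\ge\frac{|\kappa|}{\sqrt{8N}}=(1+o(1))\frac{\lambda_A\lambda_B\,\ell^2}{64\sqrt8\,N^{5/2}} .
\end{equation}
Since $128\sqrt8<400$, this proves \eqref{lower}. The pulses never overlap, so the bound also survives an added counterterm proportional to $\chi_A\chi_B\sigma_A^x\sigma_B^x$.

\subsection{Simultaneous switching}

The same obstruction appears, at leading order, in the protocol of \cite{JMK}, where both atoms are coupled during $[0,t]$. The signalling coefficient $C_2$ of that paper is
\begin{equation}
C_2(t)=\ii\int_0^t\dd t_1\int_0^{t_1}\dd t_2\,e^{\ii(\Omega_Bt_1-\Omega_At_2)}R(t_1-t_2).
\end{equation}
We claim that there is a $c>0$ such that, for large $N$, every model with $N$ modes has
\begin{equation}\label{C2}
\sup_{0\le t\le T}|\tilde C_2(t)-C_2(t)|\ge c\,N^{-5/2}.
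\end{equation}

In the cavity, $C_2$ vanishes for $t\le d$. On $[d,d_1]$ it is annihilated by $\prod_\nu(\partial_t-\ii\nu)$, where $\nu$ runs through $0$, $\Omega_B$ and $\Omega_B-\Omega_A$. Put $n=4N+4$ and $\tau=\ell/(2n)$, let $\mathsf E$ be the shift $(\mathsf Ef)(t)=f(t-\tau)$, and let $\mathsf D=\prod_\nu(1-e^{\ii\nu\tau}\mathsf E)$. Then $\mathsf DC_2$ vanishes for $t\le d$ and for $d+3\tau\le t\le d_1$. Among the points $t_k=d+(2k+1)\tau$ with $|k|<n$, it is nonzero only at $t_0$. There it equals $C_2(d+\tau)$, which has modulus $\frac14\tau^2(1+o(1))$.

In the model, define $y(t)=e^{\ii(\Omega_B-\Omega_A)t}$ and $\mathbf z(t)=e^{\ii\Omega_Bt}\int_0^te^{-\ii\Omega_Av}e^{(t-v)\mathsf A}\mathbf a\,\dd v$. These satisfy $\dot{\mathbf z}=(\mathsf A+\ii\Omega_B)\mathbf z+\mathbf ay$ and $\partial_t\tilde C_2=\ii\,\mathbf b^{\mathsf T}\mathbf z$. So $(y,\mathbf z,\tilde C_2)$ solves a linear system of dimension $2N+2$ with constant coefficients, and the matrix $(\mathsf D\tilde C_2)(t_{k-l})$ has rank at most $n/2$. Since $\mathsf D$ increases the supremum norm by at most a factor of $8$, the claim follows from \eqref{rank}.

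\subsection{The UV cutoff must grow as $\eps^{-1/2}$}\label{sec:cutoff}

Finally, consider a model with any number of modes whose measure $\mu$ is supported in $|\omega|\le\Lambda$. There is a $c>0$ such that, for large $\Lambda$, every such model has
\begin{equation}\label{band}
\eps\ge c\,\Lambda^{-2}.
\end{equation}
In particular, no filter applied to the lowest $N$ modes can beat the exponent in \eqref{hard} for $\eps$.

To see this, couple only Bob, starting in $\ket g$, during $[0,v]$. With $\nu=\omega+\Omega_B$, his second-order excitation probability is $p^{(2)}(v)=4\lambda_B^2\int\nu^{-2}\sin^2(\nu v/2)\,\dd\mu_{BB}$. We use the combination
\begin{equation}
\Pi(v)=4p^{(2)}(v)-p^{(2)}(2v)=16\lambda_B^2\int\frac{\sin^4(\nu v/2)}{\nu^2}\,\dd\mu_{BB}(\omega).
\end{equation}
For the cavity, $c_1v^2\le\Pi(v)\le c_2v^2$ for small $v$, with positive constants $c_1,c_2$. The upper bound follows by summing $\min(\nu^2v^4/16,\nu^{-2})$ against $1/(\pi j)$. For the lower bound, keep only the modes with $1\le\nu v\le2$ and use $\sin^2j\beta+\sin^2(j+1)\beta\ge1-|\cos\beta|$.

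Now let $v=1/(\Lambda+\Omega_B)$ and $0<\theta\le\frac12$. For $|y|\le\frac12$ we have $|\sin\theta y|\le2\theta|\sin y|$, so the model obeys $\tilde\Pi(\theta v)\le16\theta^4\,\tilde\Pi(v)$. We may assume $\eps\le(2v/L)^2$. By \eqref{pulse}, $\tilde\Pi$ and $\Pi$ then differ at both arguments by at most $\eps'=5\eps+O(v^4\ln^2(L/v))$. Therefore
\begin{equation}
c_1\theta^2v^2-\eps'\le16\theta^4(c_2v^2+\eps').
\end{equation}
Fixing $\theta$ with $32\theta^2c_2\le c_1$ gives $\eps'\ge c_1\theta^2v^2/4$, which proves \eqref{band}.

\section{Conclusions}

We have determined the cost of describing the channel between two suddenly switched atoms in a cavity, at any fixed coupling strength. An error $\eps$ requires of order $\eps^{-2/5}$ modes, by \eqref{lower}, and frequencies of order $\eps^{-1/2}$, by \eqref{band}. The sparse model \eqref{sparse} meets both requirements at once. The usual truncation has the optimal cutoff but needs of order $\eps^{-1/2}$ modes.

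This also clarifies the polynomial law proposed in \cite{JMK}. It holds, with exponent $2$, for the superluminal signal of the usual truncation, and it holds as a lower bound on the error of every model. It is not a law about causality itself: by \eqref{expo}, at fixed accuracy the superluminal signal can decay exponentially with the number of modes.

These are scaling results. The constants in \eqref{sparse} are large and were not optimized, so we make no claim that the sparse model is better for small $N$. The lower bounds at finite coupling use the freedom to choose the windows. For simultaneous switching alone, our lower bound \eqref{C2} concerns the leading perturbative order.

\section{Outlook}

The optimal error and the exponentially small superluminal signal were obtained here with different models. It would be interesting to know whether one model can have both, or whether very precise causality forces a dense spectrum.

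The exponents $2$ and $5/2$ reflect the decay of $g_{Dj}^2/\omega_j^2$ as $j^{-3}$, together with the sudden switching. Smooth switching, derivative couplings and higher dimensions should lead to other exponents. The rank argument only needs a singular front in the response function, so it may be useful in those settings too.

\appendix

\section{Integral form of the channel}\label{app:integral}

We use the Feynman--Vernon representation \cite{FV} in the form of a sum over spin flips, familiar from the spin-boson model \cite{Leggett}. For two-level atoms it is an absolutely convergent series.

Any model can be realized in the vacuum of a Fock space. Without the $\sigma^z$ terms, $H$ commutes with $\sigma^x_A$ and $\sigma_B^x$. In each joint eigenspace the field is then driven by a classical source, and its propagator is a displacement operator times a phase. We restore the $\sigma^z$ terms by a Dyson series, which converges in norm because they are bounded.

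Each factor $\sigma^z_D$ flips the eigenvalue $m_D=\pm1$ of $\sigma_D^x$. The series is therefore an integral over piecewise constant paths $m(t)=(m_A(t),m_B(t))$. Its measure $\mathcal Dm$ sums over initial values and assigns the weight $-\ii\Omega_D\,\dd t/2$ to each flip of $m_D$. This gives
\begin{equation}\label{paths}
\Xi[\rho]=\int\mathcal Dm\,(\mathcal Dm')^*\;e^{-S}\,\bra{m(0)}\rho\ket{m'(0)}\;\ket{m(T)}\bra{m'(T)} .
\end{equation}
Here $e^{-S}$ is the overlap of the field states produced by the sources $f_D=\lambda_D\chi_Dm_D$ and $f_D'=\lambda_D\chi_Dm_D'$, so $\operatorname{Re}S\ge0$. Explicitly,
\begin{equation}\label{S}
S=\sum_{D,D'}\iint_{t>t'}\dd t\,\dd t'\,(f_D-f_D')(t)\big[W_{DD'}(t-t')f_{D'}(t')-W^*_{DD'}(t-t')f'_{D'}(t')\big].
\end{equation}
Let $n_f$ be the total number of flips in $m$ and $m'$. Every power of $n_f$ is integrable against the absolute value of the path measure, which is proportional to a Poisson law.

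Extend the sources by zero outside $[0,T]$, and $G$ by zero to $u<0$. One integration by parts in each time variable turns \eqref{S} into a sum over the jumps of the sources:
\begin{equation}\label{jumps}
S=-\sum_{D,D'}\iint_{t>t'}\dd(f_D-f'_D)(t)\big[G_{DD'}(t-t')\,\dd f_{D'}(t')-G^*_{DD'}(t-t')\,\dd f'_{D'}(t')\big].
\end{equation}
Coincident times do not contribute, since $G(0)=0$. Adding $\ii cu$ to $G_{DD}(u)$, with $c$ real, changes $S$ by $\ii c\int(f_D^2-f_D'^2)\,\dd t=0$. This is why $J_{AA}$ and $J_{BB}$ can be dropped.

To compare two models $\mu$ and $\tilde\mu$, consider $\mu_\theta=(1-\theta)\mu+\theta\tilde\mu$ for $0\le\theta\le1$. This is again a model, and its action $S_\theta$ is affine in $\theta$. Hence $\tilde\Xi-\Xi$ is given by \eqref{paths} with $e^{-S}$ replaced by $-\int_0^1(\tilde S-S)e^{-S_\theta}\dd\theta$. All the integrals converge absolutely, because $|\tilde S-S|$ is bounded by a multiple of $(1+n_f)^2$.

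Insert \eqref{jumps} for $\tilde S-S$. Each term marks two jumps at times $t>t'$, each belonging either to $m$ or to $m'$. We hold these fixed and sum over all other flips. This reassembles the unitary propagators of the model $\mu_\theta$ on the intervals between the marks. At a mark there remains one of the operators
\begin{equation}
\pm\lambda_D\sigma^x_D\quad\text{(edge of a window)},\qquad
\lambda_D\big[\sigma^x_D,-\tfrac\ii2\Omega_D\sigma^z_D\big]\dd t=-\lambda_D\Omega_D\sigma^y_D\,\dd t\quad\text{(flip inside a window)}.
\end{equation}
Each term is thus $\pm\Delta G_{DD'}(t-t')$, or its complex conjugate, times a map
\begin{equation}
\rho\mapsto\tr_{\rm field}\big[O_1(\rho\otimes\ket0\bra0)O_2^\dagger\big],
\end{equation}
where $O_1$ and $O_2$ are products of unitaries and the marked operators. The diamond norm of this map is at most $\|O_1\|\,\|O_2\|$.

The norms of the marked operators, summed over both atoms, define a measure on $[0,T]$ of mass at most $\Gamma$. Ordered pairs $t>t'$ then have mass at most $\Gamma^2/2$, and there are four ways to assign the marks to $m$ and $m'$. So the channels differ by at most $2\Gamma^2\max_{D,D'}\sup_u|\Delta G_{DD'}(u)|$, where imaginary linear terms may first be removed from $\Delta G_{AA}$ and $\Delta G_{BB}$. This is \eqref{stab}.

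The measure of the full cavity has infinite mass, but $\sum_jg_{Dj}^2/\omega_j<\infty$. By \eqref{stab}, the truncated channels therefore converge in diamond norm, and their limit is the cavity channel. Equations \eqref{stab}, \eqref{paths} and \eqref{jumps} pass to this limit, the last two by dominated convergence.

\section{The channel for short pulses}\label{app:pulses}

Here we prove \eqref{pulse}. Define
\begin{equation}
P(\tau)=\sum_D\int\min(\tau^2,\omega^{-2})\,\dd\mu_{DD}(\omega).
\end{equation}
We first show that the remainder in \eqref{pulse} is $O(P^2)$ for every model, and then we bound $P$.

The source $f_D$ is supported on an interval of length at most $\tau$ and has total variation at most $2\lambda_D(1+n_f)$. Hence
\begin{equation}
|\hat f_D(\omega)|\le2\lambda_D(1+n_f)\min(\tau,|\omega|^{-1}),
\end{equation}
and likewise for $f_D'$. Because the windows do not overlap, the terms of \eqref{S} with $D\ne D'$ are integrals of products of two such transforms against $\mu_{AB}$ or $\mu_{BA}$. Positivity gives $|\mu_{AB}|\le(\mu_{AA}+\mu_{BB})/2$, so these terms are $O((1+n_f)^2P)$.

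For $D=D'$ we split the frequency integral. For $|\omega|\tau\le1$ we estimate \eqref{S} directly, which gives $O(\tau^2)$ per unit mass of $\mu_{DD}$. For $|\omega|\tau>1$ we use \eqref{jumps} and drop the imaginary linear term. The remaining kernel $(1-e^{-\ii\omega u})/\omega^2$ has modulus at most $2/\omega^2$.

Altogether $|S|=O((1+n_f)^2P)$. Since $\operatorname{Re}S\ge0$, we have $|e^{-S}-1+S|\le|S|^2/2$. In \eqref{paths}, the terms $1$ and $-S$ give $\Xi^{(0)}$ and $\Xi^{(2)}$, so the remainder is $O(P^2)$.

For the cavity and its truncations,
\begin{equation}\label{P}
P(\tau)\le\sum_{j\ge1}\frac2{\pi j}\min(\tau^2,\omega_j^{-2})=O\big(\tau^2\ln(L/\tau)\big).
\end{equation}
It remains to show that any model with $\eps\le(\tau/L)^2$ obeys a bound of the same order.

Couple only atom $D$, starting in $\ket g$, during $[0,v]$ with $v\le\tau$. Let $p$ be its excitation probability, and let $p_0$ be the value of $p$ when the $\sigma^z$ term is removed. Then
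\begin{equation}
p_0=\tfrac12\big(1-e^{-4\lambda_D^2\operatorname{Re}G_{DD}(v)}\big),\qquad
\operatorname{Re}G_{DD}(v)=\int\frac{1-\cos\omega v}{\omega^2}\,\dd\mu_{DD}\le2P(\tau).
\end{equation}
Removing that term changes the propagator by at most $\Omega_D\tau/2$ in norm, so $|\sqrt p-\sqrt{p_0}|\le\Omega_D\tau/2$. Applying this to both the model and the cavity, and using $|\tilde p-p|\le\eps$, we get
\begin{equation}
\sqrt{\tilde p_0}\le\sqrt{p_0}+\sqrt\eps+\Omega_D\tau .
\end{equation}
By \eqref{P}, $\tilde p_0=O(\tau^2\ln(L/\tau))$. For small $\tau$ this is below $1/4$, and then $\lambda_D^2\operatorname{Re}\tilde G_{DD}(v)\le\tilde p_0$. Finally we average over $v$ and use
\begin{equation}
\frac1\tau\int_0^\tau\frac{1-\cos\omega v}{\omega^2}\,\dd v=\frac1{\omega^2}\Big(1-\frac{\sin\omega\tau}{\omega\tau}\Big)\ge\frac17\min(\tau^2,\omega^{-2}).
\end{equation}
This gives $\tilde P(\tau)=O(\tau^2\ln(L/\tau))$ and completes the proof.

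\section{Exponential sums for the sparse model}\label{app:sums}

The cancellation produced by the phases $j\ln j$ goes back to Hardy and Littlewood \cite{HL}. We use van der Corput's estimate in the following form (Theorem 2.7 in Chapter 1 of \cite{KN}). If $j_1<j_2$ are integers and $f$ is real and twice differentiable on $[j_1,j_2]$, with $f''\ge\varrho>0$ or $f''\le-\varrho<0$ throughout, then
\begin{equation}
\Big|\sum_{j=j_1}^{j_2}e^{2\pi\ii f(j)}\Big|\le\big(|f'(j_2)-f'(j_1)|+2\big)\Big(\frac4{\sqrt\varrho}+3\Big).
\end{equation}

Let $M$ be a positive integer, $I$ any interval of integers in $[M,2M)$, and $a$ a nonzero integer. For $f(x)=ax\ln x+\theta x/2\pi$ we can take $\varrho=|a|/(2M)$, and $f'$ varies by at most $|a|\ln2$. Hence
\begin{equation}\label{vdc}
\Big|\sum_{j\in I}e^{2\pi\ii aj\ln j+\ii j\theta}\Big|\le24\sqrt{|a|M}.
\end{equation}
For $|a|\le M$ this follows from $(\ln2+2)(4\sqrt2+3)<24$. For $|a|>M$ it follows from the trivial bound $M$.

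For $q>0$ consider the periodic tent function
\begin{equation}
h_q(y)=q\sum_{l\in\mathbb Z}\max(0,1-q|y-l|)=1+\sum_{a\ne0}\Big(\frac{\sin(\pi a/q)}{\pi a/q}\Big)^2e^{2\pi\ii ay}.
\end{equation}
With $z=q/\pi$, its Fourier coefficients are at most $\min(1,z^2/a^2)$. Splitting the sum at $|a|=z$ gives $\sum_{a\ne0}\sqrt{|a|}\min(1,z^2/a^2)\le8z^{3/2}$. Together with \eqref{vdc}, this yields
\begin{equation}\label{block}
\Big|\sum_{j\in I}\big(h_q(j\ln j)-1\big)e^{\ii j\theta}\Big|\le35\,q^{3/2}M^{1/2}.
\end{equation}

In the $k$th octave we have $w_j=h_q(j\ln j)$ with $q=3^k$ and $M=2^kK<Q$. By summation by parts, this octave contributes to \eqref{expsum} at most
\begin{equation}
35\,q^{3/2}M^{1/2-p}\le35\,Q^{3-p}K^{-5/2}\,(27/32)^{k/2}.
\end{equation}
The sum over $k\ge1$ is below $395\,Q^{3-p}K^{-5/2}$. The modes $j\ge Q$ contribute at most $2Q^{1-p}\le2Q^{3-p}K^{-5/2}$, because $Q\ge K^{5/4}$. This proves \eqref{expsum}.

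To count the modes, note that $h_{q/2}(y)\ge q/4$ whenever $\|y\|\le1/q$. By \eqref{block} with $\theta=0$, the number of modes kept in the $k$th octave is at most
\begin{equation}
\frac4q\Big(M+35\,(q/2)^{3/2}M^{1/2}\Big)\le4K\,(2/3)^k+50\sqrt{6^kK}.
\end{equation}
The first terms add up to at most $8K$. Since $2^r<2K^{1/4}$ and $6<2^{8/3}$, the second terms add up to $O(K^{5/6})$. Including the modes $j<2K$ and the mode $j_*$ gives $N\le10K+O(K^{5/6})$, as stated in \eqref{sparse}.

\end{document}
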